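# A short proof of the homogenization criterion for arbitrary lower order perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A second order elliptic system in a bounded or unbounded domain is perturbed by a first order operator. The coefficients of the perturbation are uniformly bounded and otherwise depend on a small parameter in an arbitrary way. D.I. Borisov proved that the resolvents converge in norm exactly when the perturbations converge as operators from the form domain into its dual. He also expanded the resolvent to all orders and characterized the convergence of coefficients in spaces of multipliers by their local mean values. We give a short self-contained proof of these results. All the sufficient conditions on mean values come from a single averaging identity, without decomposing functions on cells and without the Poincaré inequality. The argument also gives an order sharp rate for moving averages and a criterion for multipliers from $W_2^2$ into $L_2$.

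## 1. Introduction

Homogenization theory replaces an equation with rapidly varying coefficients by a simpler effective equation and estimates the error of this replacement. For the classical theory we refer to the books [1], [12], [14].

Error estimates that are uniform in the right hand side are known as operator estimates, and they amount to norm resolvent convergence with a rate. For periodic coefficients they were obtained by Birman and Suslina [2], Griso [8], and Zhikov and Pastukhova [15]. Lower order terms are treated, for instance, in [11]. Recent developments beyond the purely periodic setting include [6] and [13].

Borisov [4], see also [5], considered bounded perturbations of the lower order terms with no structure at all. He showed that norm resolvent convergence is equivalent to convergence of the perturbations in a multiplier norm. For potentials, he showed that this is in turn equivalent to uniform convergence of mean values over small cells. We know of no proof other than his.

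Here we reprove all six theorems of [4], in the same generality, by a shorter argument. It rests on three observations.

1. A potential acts on two $W_2^1$-functions only through the products of their components. These products lie in $W_1^1$, so a translation by $h$ changes them by $O(|h|)$ in $L_1$. Therefore *any* averaging at scale $r$ changes a bounded potential by $O(r)$ in the multiplier norm.
2. The squared norm of $Q$ as a multiplier into $L_2$ equals the norm of the potential $Q^*Q$. The criterion for first order coefficients is thus a special case of the criterion for potentials.
3. In an energy norm adapted to the spectral parameter, all lower order terms are small at once. The statements about resolvents then reduce to the resolvent identity.

Section 2 contains the setting, the theorems and a comparison with [4]. Section 3 gives two examples; the second shows that two details in the statements of [4] need correcting. The theorems on resolvents are proved in Section 4 and those on multipliers in Section 5.

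## 2. Problem and main results

### 2.1. Problem

Let $\Omega\subseteq\mathbb R^d$ be a domain, possibly unbounded, and put
$$\Pi(r):=\{x\in\Omega:\ \operatorname{dist}(x,\partial\Omega)\le r\},\qquad r>0.$$
For $\Omega=\mathbb R^d$ these sets are empty. Otherwise $\partial\Omega$ is of class $C^2$, with outward unit normal $\nu$. We assume that for some $\tau_0>0$ the formula $x=s-\tau\nu(s)$, $s\in\partial\Omega$, $0<\tau\le\tau_0$, defines coordinates on $\Pi(\tau_0)$ in which $\tau=\operatorname{dist}(x,\partial\Omega)$ and $C^{-1}ds\,d\tau\le dx\le C\,ds\,d\tau$.

The functions $u,v$ take values in $\mathbb C^n$, whose standard basis is $e_1,\dots,e_n$. Coefficients are complex $n\times n$ matrices, and $|A|:=\sum_{i,j}|a_{ij}|$. The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L_2(\Omega;\mathbb C^n)$.

The unperturbed operator is
$$\mathcal H=-\sum_{i,j}\partial_iA_{ij}\partial_j+\sum_jA_j^+\partial_j+\sum_j\partial_jA_j^-+A_0,$$
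with the Dirichlet condition or with a Robin condition whose coefficient is $K\in L_\infty(\partial\Omega)$. Its coefficients belong to $L_\infty(\Omega)$ and, for some $c_1>0$,
$$\operatorname{Re}\sum_{i,j}(A_{ij}(x)z_j,z_i)_{\mathbb C^n}\ge c_1\sum_j|z_j|^2,\qquad z_j\in\mathbb C^n.\tag{2.1}$$
The perturbed operator is
$$\mathcal H^\varepsilon=\mathcal H+\sum_jQ_j^\varepsilon\partial_j+\sum_j\partial_jP_j^\varepsilon+V^\varepsilon,$$
where $\varepsilon$ is a small, possibly multi-dimensional, parameter. We fix $M>0$ and call a collection $X=(Q_1,\dots,Q_d,P_1,\dots,P_d,V)$ *admissible* if $|Q_j|,|P_j|,|V|\le M$ almost everywhere. The only assumption on the collections $X^\varepsilon$ is that they are admissible. When bounded limiting coefficients $X^0$ are part of the hypotheses, $M$ is taken large enough to bound them too.

### 2.2. Operators and multipliers

Let $\mathfrak V$ be $\mathring W_2^1(\Omega;\mathbb C^n)$ in the Dirichlet case and $W_2^1(\Omega;\mathbb C^n)$ in the Robin case. Let $\mathfrak V^*\supset L_2$ be the space of bounded antilinear functionals on $\mathfrak V$, and let $\mathfrak M$ be the space of bounded operators $\mathfrak V\to\mathfrak V^*$. We define $\mathcal H\in\mathfrak M$, and the operator $\mathcal X\in\mathfrak M$ generated by $X$, by
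$$\langle\mathcal Hu,v\rangle=\sum_{i,j}(A_{ij}\partial_ju,\partial_iv)+\sum_j\big[(A_j^+\partial_ju,v)-(A_j^-u,\partial_jv)\big]+(A_0u,v)+(Ku,v)_{L_2(\partial\Omega)},\tag{2.2}$$
$$\langle\mathcal Xu,v\rangle=\sum_j\big[(Q_j\partial_ju,v)-(P_ju,\partial_jv)\big]+(Vu,v).\tag{2.3}$$
The boundary term is absent in the Dirichlet case. We write
$$\mathcal H^\varepsilon=\mathcal H+\mathcal X^\varepsilon,\quad\mathcal H^0=\mathcal H+\mathcal X^0,\quad\mathcal L^\varepsilon=\mathcal X^\varepsilon-\mathcal X^0,\quad R^\varepsilon=(\mathcal H^\varepsilon-\lambda)^{-1},\quad R^0=(\mathcal H^0-\lambda)^{-1}.$$
By (4.4) below, the forms of $\mathcal H^\varepsilon$ and $\mathcal H^0$ are closed and sectorial. The associated $m$-sectorial operators in $L_2$ [9, Ch. VI, Thm. 2.1] are the restrictions of $\mathcal H^\varepsilon$ and $\mathcal H^0$ to the functions that they map into $L_2$.

The multiplier norms are
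$$\|V\|_{\mathfrak M_{1,-1}}=\sup_{u,v\in\mathfrak V}\frac{|(Vu,v)|}{\|u\|_{W_2^1}\|v\|_{W_2^1}},\qquad\|V\|_{\mathfrak M_{1,0}}=\sup_{u\in\mathfrak V}\frac{\|Vu\|}{\|u\|_{W_2^1}},\qquad\|V\|_{\mathfrak M_{2,0}}=\sup_{u\in\mathfrak V\cap W_2^2}\frac{\|Vu\|}{\|u\|_{W_2^2}}.$$
If $u$ ranges over all of $W_2^1$ in the first supremum, the resulting norm is denoted by $\|V\|_{\widetilde{\mathfrak M}_{1,-1}}$. In the Robin case this changes nothing. The Cauchy–Schwarz inequality gives
$$\|\mathcal X\|_{\mathfrak M}\le\sum_j\big(\|Q_j^*\|_{\mathfrak M_{1,0}}+\|P_j\|_{\mathfrak M_{1,0}}\big)+\|V\|_{\mathfrak M_{1,-1}}.\tag{2.4}$$

Constants $C$ depend only on the fixed data, including $M$. They never depend on $\varepsilon$ or on the scales $r,\eta,\mu$.

### 2.3. Main results

Theorems 2.1–2.6 are numbered as in [4]. The first two say that convergence of the perturbations and convergence of the resolvents are equivalent.

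**Theorem 2.1.** *Let $\mathcal X^\varepsilon\to\mathcal X^0$ in $\mathfrak M$. Then $\mathcal X^0$ is generated by an admissible collection $X^0$. There is $\lambda_0\in\mathbb R$, independent of $\varepsilon$, such that the half-plane $\operatorname{Re}\lambda<\lambda_0$ lies in the resolvent sets of $\mathcal H^0$ and of all $\mathcal H^\varepsilon$. For such $\lambda$ and all $N\ge0$,*
$$\Big\|R^\varepsilon-\sum_{j=0}^NR^0(-\mathcal L^\varepsilon R^0)^j\Big\|_{\mathfrak V^*\to\mathfrak V}\le c_2\Big(\min\big\{\tfrac12,\ c_2\|\mathcal L^\varepsilon\|_{\mathfrak M}\big\}\Big)^{N+1},\qquad c_2:=\frac2{\min\{c_1,1\}}.\tag{2.5}$$
*In particular, in this norm $R^\varepsilon\to R^0$, and the series $\sum_{j\ge0}R^0(-\mathcal L^\varepsilon R^0)^j$ converges to $R^\varepsilon$ uniformly in $\varepsilon$.*

**Theorem 2.2.** *Let $X^0$ be admissible. Suppose that for some $\lambda$ the resolvents exist and $\varkappa(\varepsilon):=\|R^\varepsilon-R^0\|_{\mathfrak V^*\to\mathfrak V}\to0$. Then*
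$$\|\mathcal X^\varepsilon-\mathcal X^0\|_{\mathfrak M}\le C(\lambda)\varkappa(\varepsilon).$$
*If $Q_j^\varepsilon=P_j^\varepsilon=0$, then $\mathcal X^0$ is the multiplication by a bounded potential $V^0$, and $\|V^\varepsilon-V^0\|_{\mathfrak M_{1,-1}}\le C(\lambda)\varkappa(\varepsilon)$.*

When the limiting operator has more regularity, less is required of the first order coefficients.

**Theorem 2.3.** *Let $V^\varepsilon\to V^0$ and $Q_j^\varepsilon\to Q_j^0$ in $\mathfrak M_{1,-1}$, and let $P_j^\varepsilon\to P_j^0$ in $\mathfrak M_{2,0}$. Let $\operatorname{Re}\lambda<\lambda_0$, and suppose that $R^0:L_2\to W_2^2$ is bounded. Then*
$$\|R^\varepsilon-R^0\|_{L_2\to W_2^1}\le C(\lambda)\Big(\|V^\varepsilon-V^0\|_{\mathfrak M_{1,-1}}+\sum_j\|Q_j^\varepsilon-Q_j^0\|_{\widetilde{\mathfrak M}_{1,-1}}+\sum_j\|P_j^\varepsilon-P_j^0\|_{\mathfrak M_{2,0}}\Big),\tag{2.6}$$
*and the right hand side tends to zero.*

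The remaining results express the multiplier norms through mean values. Fix a lattice $\Gamma$ with a periodicity cell $\square$, which is a bounded Lipschitz domain, for example a parallelepiped. For $\eta>0$ put $\square_\gamma^\eta:=\eta\square+\eta\gamma$ and
$$\rho_\eta(W):=\sup\Big\{\Big|\eta^{-d}\int_{\square_\gamma^\eta}W\,dx\Big|:\ \gamma\in\Gamma,\ \square_\gamma^\eta\subset\Omega\Big\},$$
with $\sup\emptyset=0$.

**Theorem 2.4.** *Let $W$ be a bounded matrix function and $m:=\|W\|_{\mathfrak M_{1,-1}}$. For all $\eta>0$,*
$$m\le C\big(\rho_\eta(W)+\eta\big),\qquad\rho_\eta(W)\le C\big(m+m^{1/2}\eta^{-1}\big),\tag{2.7}$$
*where $C$ depends on $W$ only through a bound for $|W|$.*

*Hence $V^\varepsilon\to V^0$ in $\mathfrak M_{1,-1}$ if and only if $\rho_{\eta(\varepsilon)}(V^\varepsilon-V^0)\to0$ for some positive $\eta(\varepsilon)\to0$. In that case, for $W=V^\varepsilon-V^0\ne0$, the choice $\eta=m^{1/4}$ gives $\rho_\eta(W)\le Cm^{1/4}$.*

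**Theorem 2.5.** *Let $\omega$ be a bounded domain and $0<\mu=\mu(\varepsilon)\to0$. Suppose that the means*
$$\frac1{\mu^d\operatorname{mes}\omega}\int_{x+\mu\omega}V^\varepsilon(y)\,dy$$
*tend to a limit $V^0(x)$ for almost every $x\in\Omega$, and that they differ from $V^0(x)$ by at most $\delta(\varepsilon)\to0$ whenever $x+\mu\omega\subset\Omega$. Then $V^0$ is bounded and*
$$\|V^\varepsilon-V^0\|_{\mathfrak M_{1,-1}}\le C\big(\delta(\varepsilon)+\mu(\varepsilon)\big).\tag{2.8}$$

**Theorem 2.6.** *Let $D:=Q^\varepsilon-Q^0$, where $|Q^\varepsilon|,|Q^0|\le M$, and let $q:=\|D\|_{\mathfrak M_{1,0}}$. For all $\eta>0$,*
$$q\le C\big(\rho_\eta(|D|^2)^{1/2}+\eta^{1/2}\big),\qquad\rho_\eta(|D|^2)\le C\big(q^2+q\eta^{-1}\big).\tag{2.9}$$
*Hence $Q^\varepsilon\to Q^0$ in $\mathfrak M_{1,0}$ if and only if $\rho_{\eta(\varepsilon)}(|D|^2)\to0$ for some positive $\eta(\varepsilon)\to0$. In that case, for $D\ne0$, the choice $\eta=q^{1/2}$ gives $\rho_\eta(|D|^2)\le Cq^{1/2}$. Moreover, every $Q\in\mathfrak M_{1,0}$ satisfies*
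$$\|Q^*\|_{\mathfrak M_{1,0}}\le\sqrt n\,\|Q\|_{\mathfrak M_{1,0}}.\tag{2.10}$$

The question of a similar criterion in $\mathfrak M_{2,0}$ is left open in [4]. The answer is a by-product of our proof and is not used elsewhere.

**Corollary 2.7.** *With $D$ as above, $\|D\|_{\mathfrak M_{2,0}}\le\|D\|_{\mathfrak M_{1,0}}\le C\|D\|_{\mathfrak M_{2,0}}^{1/5}$. Thus the criterion of Theorem 2.6 also characterizes convergence in $\mathfrak M_{2,0}$.*

### 2.4. Discussion

For perturbations by potentials, Theorems 2.1, 2.2 and 2.4 show that the resolvents converge in norm if and only if the local means of $V^\varepsilon-V^0$ tend to zero uniformly. For first order perturbations, (2.4) and Theorems 2.4 and 2.6 give an explicit sufficient condition. These are Borisov's results.

**What is simpler.** In [4] the three sufficient conditions have three proofs. For Theorem 2.4, both test functions are split on each cell into a mean and a remainder, the resulting terms are estimated with the Poincaré inequality, and the estimates are summed. Theorem 2.5 is reduced to this through an intermediate scale $\mu^{1/2}$. For Theorem 2.6, both implications are proved anew. Here Theorem 2.5 and the sufficiency in Theorem 2.4 are two choices of the kernel in Lemma 5.1, and (2.9) is (2.7) for $W=D^*D$.

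For Theorems 2.1–2.3 our route is that of [4]: weak-$*$ compactness, coercivity and the resolvent identity. The saving is more modest. One weighted norm gives both the solvability and the convergence of the series, and Theorems 2.2 and 2.3 each follow from one operator identity.

**Differences in the statements.** We compare with the arXiv text of [4]. Two estimates are stronger here. The constant in (2.5) does not depend on $\lambda$, and the series converges for all $\varepsilon$, not only small ones. Estimate (2.8) has $\mu$ in place of $\mu^{1/2}$.

Two details are corrected. The converse part of Theorem 2.4 is stated in [4] with $\eta=m^{1/2}$, although the proof there uses $\eta=m^{1/4}$. Also, (2.6) is stated there with the $\mathfrak M_{1,-1}$-norm of $Q_j^\varepsilon-Q_j^0$, which agrees with ours in the Robin case. Section 3.2 shows that both printed versions can fail in the Dirichlet case. No convergence assertion is affected.

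**Origin of the tools.** Testing with a cut-off function of a cell, in the necessity part of Theorem 2.4, is taken from [4]. The boundary strip estimate and the periodic case of the first inequality in (2.7) are classical [12, Ch. I]. Treating a product or power of Sobolev functions as an element of $W_1^1$ is a familiar device for periodic oscillating integrals; see, for example, [7]. Cell means and Steklov means are standard in operator estimates [8], [15]. The second observation of the Introduction is the usual identity $\|T\|^2=\|T^*T\|$. For the much deeper theory of unbounded coefficients see [10].

Beyond basic facts on Sobolev spaces [3], we use only the Banach–Alaoglu theorem and the Lax–Milgram lemma. The latter says that $T\in\mathfrak M$ is bijective if $\operatorname{Re}\langle Tu,u\rangle\ge c\|u\|_{\mathfrak V}^2$ for some $c>0$ and all $u\in\mathfrak V$.

## 3. Examples

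In both examples $d=n=1$. Neither is used in the proofs.

### 3.1. Periodic oscillations

Let $\Omega=\mathbb R$, $V^\varepsilon(x)=\cos(x/\varepsilon)$, $\omega=(0,2\pi)$ and $\mu=\varepsilon$. Then $V^0=0$ and $\delta=0$, so (2.8) gives $\|V^\varepsilon\|_{\mathfrak M_{1,-1}}\le C\varepsilon$. Fix a nonzero $u\in C_0^\infty(\mathbb R)$ and let $v=V^\varepsilon u$. Then $(V^\varepsilon u,v)\to\frac12\|u\|^2$ and $\|v\|_{W_2^1}\le C/\varepsilon$. Hence the term $\mu$ in (2.8) is order sharp.

### 3.2. Perturbation concentrated at the boundary

Let $\Omega=(0,1)$, let $\mathcal H=-d^2/dx^2$ with the Dirichlet condition, and let $W$ be the indicator function of $(0,\varepsilon)$. Since $|u(x)|\le x^{1/2}\|u'\|$ on $\mathfrak V$, we have $m=\|W\|_{\mathfrak M_{1,-1}}\le\varepsilon^2$. For $\Gamma=\mathbb Z$, $\square=(0,1)$ and $\eta=m^{1/2}\le\varepsilon$, the mean of $W$ over the cell $(0,\eta)$ equals $1$. So $\eta=m^{1/2}$ is not a valid choice in Theorem 2.4.

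Now let $Q_1^\varepsilon=W$, $P_1^\varepsilon=V^\varepsilon=0$ and $X^0=0$. Take
$$u=\sin\pi x,\qquad f=(\pi^2-\lambda)u,\qquad v=\max\{0,\min\{x,\varepsilon-x\}\}.$$
Then $\langle\mathcal L^\varepsilon u,v\rangle\sim\pi\varepsilon^2/4$ and $\|v\|_{W_2^1}\sim\varepsilon^{1/2}$. Since $\mathcal L^\varepsilon u=(\mathcal H^\varepsilon-\lambda)(R^0-R^\varepsilon)f$, the norm $\|(R^\varepsilon-R^0)f\|_{W_2^1}$ is at least a positive multiple of $\varepsilon^{3/2}$. It is therefore not $O(m)$, and the tilde in (2.6) cannot be dropped.

## 4. Approximation of resolvent

We begin with the only place where the regularity of $\partial\Omega$ enters.

### 4.1. An estimate in $W_1^1$

By the Leibniz rule and the Cauchy–Schwarz inequality, the components of $u,v\in W_2^1$ satisfy
$$\|u_j\overline{v_i}\|_{W_1^1(\Omega)}\le C\big(\|u\|_{W_2^1}\|v\|+\|u\|\,\|v\|_{W_2^1}\big).\tag{4.1}$$

**Lemma 4.1.** *Let $f\in W_1^1(\Omega)$ be extended by zero to $\mathbb R^d$. For all $r>0$ and $|h|\le r$,*
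$$\|f\|_{L_1(\partial\Omega)}\le C\|f\|_{W_1^1(\Omega)},\tag{4.2}$$
$$\|f\|_{L_1(\Pi(r))}+\|f(\cdot+h)-f\|_{L_1(\mathbb R^d)}\le Cr\|f\|_{W_1^1(\Omega)}.\tag{4.3}$$

*Proof.* By density we may assume that $f$ is smooth in $\overline\Omega$. On each normal segment, the function $g(\tau)=f(s-\tau\nu(s))$ obeys
$$\max_{[0,\tau_0]}|g|\le\int_0^{\tau_0}\big(\tau_0^{-1}|g|+|g'|\big)\,d\tau .$$
Integration over $s\in\partial\Omega$ gives (4.2), and it bounds the first term in (4.3) for $r\le\tau_0$. For $r>\tau_0$ that bound is trivial.

If the segment $[x,x+h]$ lies in $\Omega$, then $|f(x+h)-f(x)|\le r\int_0^1|\nabla f(x+th)|\,dt$. Otherwise each of its endpoints lies either outside $\Omega$ or in $\Pi(r)$. Thus the second term in (4.3) is at most $r\|\nabla f\|_{L_1(\Omega)}+2\|f\|_{L_1(\Pi(r))}$. ∎

### 4.2. Proof of Theorem 2.1

The admissible collections form a weak-$*$ compact set in $L_\infty$, so $X^\varepsilon$ converges weakly-$*$ to an admissible $X^0$ along a sequence $\varepsilon\to0$. In (2.3) the coefficients are integrated against $L_1$-functions. Passing to the limit for fixed $u,v$ shows that $X^0$ generates $\mathcal X^0$.

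The rest of the proof uses only that $X^\varepsilon$ and $X^0$ are admissible. Let $\sigma:=-\operatorname{Re}\lambda\ge1$ and equip $\mathfrak V$ with the equivalent norm
$$[u]^2:=\|\nabla u\|^2+\sigma\|u\|^2,\qquad\text{so that}\qquad\|u\|_{\mathfrak V}\le[u],\quad\|u\|\le\sigma^{-1/2}[u].$$
Apart from the first sum in (2.2), every term in (2.2) and (2.3) is bounded by the right hand side of (4.1); for the boundary term this follows from (4.2). Each such term is therefore at most $C\sigma^{-1/2}[u][v]$. By (2.1), the first sum together with $-\lambda\|u\|^2$ has real part at least $2c_2^{-1}[u]^2$ when $v=u$. Hence there is $\lambda_0\le-1$ such that, for $\operatorname{Re}\lambda<\lambda_0$ and all admissible $X$,
$$\operatorname{Re}\langle(\mathcal H+\mathcal X-\lambda)u,u\rangle\ge c_2^{-1}[u]^2,\qquad|\langle\mathcal Xu,v\rangle|\le(4c_2)^{-1}[u][v].\tag{4.4}$$

By the Lax–Milgram lemma, $R^\varepsilon$ and $R^0$ exist on $\mathfrak V^*$, and so on $L_2$. If $w=R^\varepsilon f$ or $w=R^0f$, then $[w]^2\le c_2|\langle f,w\rangle|$. Applying this to a general $f\in\mathfrak V^*$ and to $f=\mathcal L^\varepsilon u$, we get
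$$[R^\varepsilon f]\le c_2\|f\|_{\mathfrak V^*},\qquad[R^0\mathcal L^\varepsilon u]\le\min\big\{\tfrac12,\ c_2\|\mathcal L^\varepsilon\|_{\mathfrak M}\big\}\,[u].\tag{4.5}$$
Iterating the identity $R^\varepsilon=R^0-R^0\mathcal L^\varepsilon R^\varepsilon$ gives
$$R^\varepsilon-\sum_{j=0}^NR^0(-\mathcal L^\varepsilon R^0)^j=(-R^0\mathcal L^\varepsilon)^{N+1}R^\varepsilon,$$
and (2.5) follows from (4.5). ∎

### 4.3. Proof of Theorem 2.2

We have
$$\mathcal L^\varepsilon=(\mathcal H^\varepsilon-\lambda)(R^0-R^\varepsilon)(\mathcal H^0-\lambda),$$
and the outer factors are bounded in $\mathfrak M$ uniformly in $\varepsilon$. This proves the first estimate. If $Q_j^\varepsilon=P_j^\varepsilon=0$, the weak-$*$ limit in Section 4.2 has the form $(0,\dots,0,V^0)$, and then $\|\mathcal L^\varepsilon\|_{\mathfrak M}=\|V^\varepsilon-V^0\|_{\mathfrak M_{1,-1}}$. ∎

### 4.4. Proof of Theorem 2.3

Let $u=R^0f\in\mathfrak V\cap W_2^2$, so that $\partial_ju\in W_2^1$. By (2.3) and the definitions of the norms, $\|\mathcal L^\varepsilon u\|_{\mathfrak V^*}$ is at most $C\|u\|_{W_2^2}$ times the bracket in (2.6). Now (2.6) follows from $(R^0-R^\varepsilon)f=R^\varepsilon\mathcal L^\varepsilon u$ and (4.5).

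The criterion of Theorem 2.4, proved independently below, is the same for both choices of $\mathfrak V$. Therefore $Q_j^\varepsilon\to Q_j^0$ also in the $\mathfrak M_{1,-1}$-norm built on $W_2^1$, which dominates the $\widetilde{\mathfrak M}_{1,-1}$-norm. ∎

## 5. Convergence in spaces of multipliers

All the sufficient conditions are instances of the following lemma. Functions on $\Omega$ are extended by zero.

### 5.1. Averaging lemma

**Lemma 5.1.** *Let $r>0$, and let $k$ be a measurable function on $\mathbb R^d\times\mathbb R^d$ such that*
$$0\le k\le br^{-d},\qquad k(x,y)=0\ \text{ for }|x-y|>r,\qquad\int k(x,y)\,dx=1\ \text{ for a.e. }y.$$
*Let $V,U$ be bounded matrix functions and $\mathcal AV(x):=\int k(x,y)V(y)\,dy$. If $|\mathcal AV-U|\le\delta$ almost everywhere in $\Omega\setminus\Pi(r)$, then*
$$\|V-U\|_{\mathfrak M_{1,-1}}\le C(\delta+r),$$
*where $C$ depends only on $\Omega$, $n$, $b$ and bounds for $|V|$ and $|U|$.*

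*Proof.* For a scalar function $f\in W_1^1(\Omega)$, Fubini's theorem gives
$$\int_\Omega(V-U)f\,dx=\iint k(x,y)V(y)\big(f(y)-f(x)\big)\,dx\,dy+\int_\Omega(\mathcal AV-U)f\,dx.$$
Since $V$, $\mathcal AV$ and $U$ are bounded, the modulus of the right hand side is at most
$$Cr^{-d}\int_{|h|\le r}\|f(\cdot+h)-f\|_{L_1(\mathbb R^d)}\,dh+\delta\|f\|_{L_1(\Omega)}+C\|f\|_{L_1(\Pi(r))}.$$
By (4.3) this does not exceed $C(\delta+r)\|f\|_{W_1^1(\Omega)}$. Take $f=u_j\overline{v_i}$ in the $(i,j)$ entry, sum over $i,j$ and use (4.1). ∎

### 5.2. Proof of Theorem 2.4

Let $k(x,y)=(\eta^d\operatorname{mes}\square)^{-1}$ if $x$ and $y$ lie in the same cell $\square_\gamma^\eta$, and $k(x,y)=0$ otherwise. Put $r=\eta\operatorname{diam}\square$. A cell that meets $\Omega\setminus\Pi(r)$ is contained in $\Omega$, so $|\mathcal AW|\le\rho_\eta(W)/\operatorname{mes}\square$ on that set. Lemma 5.1 with $V=W$ and $U=0$ is the first inequality in (2.7).

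For the second inequality, let $S=\square_\gamma^\eta\subset\Omega$, $t>0$, and
$$\phi(x):=\min\{1,\ t^{-1}\operatorname{dist}(x,\mathbb R^d\setminus S)\}.$$
This Lipschitz function vanishes outside $S$, so $\phi e_j\in\mathfrak V$. The layer $\{x\in S:\phi(x)<1\}$ has measure at most $Ct\eta^{d-1}$, and hence $\|\phi\|_{W_2^1}^2\le C(\eta^d+t^{-1}\eta^{d-1})$. Therefore
$$\Big|\int_SW_{ij}\,dx\Big|\le|(W\phi e_j,\phi e_i)|+\int_S|W|(1-\phi^2)\,dx\le C\eta^d\Big(m+\frac m{t\eta}+\frac t\eta\Big).$$
Choose $t=m^{1/2}$, or let $t\to0$ if $m=0$. This proves (2.7). The remaining assertions follow from it, since $m\le\|W\|_{L_\infty}$. ∎

### 5.3. Proof of Theorem 2.5

The function $V^0$ is an almost everywhere limit of measurable functions bounded by $M$, so $|V^0|\le M$. Let $k(x,y)=(\mu^d\operatorname{mes}\omega)^{-1}$ if $y-x\in\mu\omega$, and $k(x,y)=0$ otherwise. Put $r=\mu\sup_{z\in\omega}|z|$. For $x\in\Omega\setminus\Pi(r)$ we have $x+\mu\omega\subset\Omega$, so $|\mathcal AV^\varepsilon(x)-V^0(x)|\le\delta(\varepsilon)$. Lemma 5.1 with $V=V^\varepsilon$ and $U=V^0$ is (2.8). ∎

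### 5.4. Proof of Theorem 2.6

We have $(D^*Du,v)=(Du,Dv)$. The Cauchy–Schwarz inequality and the choice $v=u$ give
$$\|D^*D\|_{\mathfrak M_{1,-1}}=\|D\|_{\mathfrak M_{1,0}}^2.\tag{5.1}$$
For each bounded measurable $S\subset\Omega$,
$$n^{-2}\int_S|D|^2\,dx\le\operatorname{tr}\int_SD^*D\,dx\le\Big|\int_SD^*D\,dx\Big|\le\int_S|D|^2\,dx.$$
Thus (2.9) is (2.7) for $W=D^*D$, and the convergence criterion follows because $q\le2M$.

Finally, at each point,
$$|Q^*u|^2\le\sum_{i,j}|Q_{ij}|^2\sum_l|u_l|^2=\sum_{j,l}|Q(u_le_j)|^2.$$
Since $u_le_j\in\mathfrak V$ for $u\in\mathfrak V$, integration gives $\|Q^*u\|^2\le n\|Q\|_{\mathfrak M_{1,0}}^2\|u\|_{W_2^1}^2$, which is (2.10). ∎

### 5.5. Proof of Corollary 2.7

The first inequality is obvious. Put $p:=\|D\|_{\mathfrak M_{2,0}}$; since $q\le2M$, we may assume $p\le1$. Fix $\chi\in C_0^\infty(B_1(0))$ equal to $1$ on $B_{1/2}(0)$. For $r\le1$ and $x\in\Omega\setminus\Pi(r)$, testing with the functions $\chi((\cdot-x)/r)e_j$ gives
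$$r^{-d}\int_{B_{r/2}(x)}|D|^2\,dy\le Cp^2r^{-4}.$$
Apply Lemma 5.1 to $V=D^*D$ and $U=0$, with $\mathcal A$ the mean over $B_{r/2}(x)$. By (5.1) we get $q^2\le C(p^2r^{-4}+r)$. Choose $r=p^{2/5}$, or let $r\to0$ if $p=0$. ∎
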